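\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\pl}{(-\Delta_p)^s}
\newcommand{\Cw}{\mathcal C_\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\Rz}{\mathbb R^N\setminus\{0\}}
\newcommand{\Sp}{\mathbb S^{N-1}}
\newcommand{\Ls}{L^{p-1}_{sp}(\R^N)}
\newcommand{\E}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{\large\bf All positive solutions of the fractional $p$-Laplace equation in a cone, with Hardy potentials and isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

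\begin{document}
\maketitle

\begin{abstract}
We classify the positive solutions of $(-\Delta_p)^su=\mu|x|^{-sp}u^{p-1}$ in an arbitrary open cone of $\mathbb R^N$, with zero exterior values, for all $N\ge2$, $0<s<1$, $p>1$ and $\mu\in\mathbb R$. Solutions are not assumed to be homogeneous, and only finiteness of the tail is required at the vertex and at infinity. Let $\mu^*$ be the Hardy constant of the cone. There is no solution if $\mu>\mu^*$, and there is exactly one, up to a factor, if $\mu=\mu^*$. If $\mu<\mu^*$, there are two homogeneous solutions $\Phi^\pm$, and the solutions form a two-parameter family indexed by the limits of $u/\Phi^+$ at the vertex and of $u/\Phi^-$ at infinity.

For $\mu<\mu^*$ we also prove a B\^ocher-type theorem: a solution defined only near the vertex, or only near infinity, is asymptotic to a positive multiple of $\Phi^+$ or of $\Phi^-$, uniformly up to the lateral boundary. Finally, the homogeneous eigenvalue introduced by Biswas and Quaas is a strictly unimodal function of the exponent, with maximum $\mu^*$ at $(N-sp)/p$.
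\end{abstract}

\section{Introduction}

A homogeneous solution in a cone is useful mainly as a model for solutions that are not homogeneous. For a linear operator, a Martin representation leads from the former to the latter. The fractional $p$-Laplacian has no such representation, and its solutions cannot be added. We show that its positive solutions in a cone are nevertheless organised as in the linear case.

Let $N\ge2$, $0<s<1$, $p>1$, and
\[
\pl u(x)=\mathrm{P.V.}\int_{\R^N}\frac{\Psi(u(x)-u(y))}{|x-y|^{N+sp}}\,dy,\qquad \Psi(t):=|t|^{p-2}t .
\]
Let $\omega\subset\Sp$ be any nonempty open set, and $\Cw:=\{x\ne0:\ x/|x|\in\omega\}$. The set $\omega$ may be irregular, disconnected, or the whole sphere. For $\mu\in\R$ we consider
\begin{equation}\label{mp}
\pl u=\mu|x|^{-sp}u^{p-1}\ \text{ in }\Cw,\qquad u=0\ \text{ in }\R^N\setminus\Cw .
\end{equation}
\emph{Solutions} are nonnegative, nontrivial and weak (Definition~\ref{def:sol}). They are continuous and positive in the cone, and quotients of solutions are always taken there. We call $u$ \emph{entire} if it solves \eqref{mp} in all of $\Rz$, and \emph{homogeneous with exponent} $\beta$ if $u(rx)=r^{-\beta}u(x)$ for $r>0$. Finiteness of the tail forces $\beta\in\mathcal I:=(-\frac{sp}{p-1},\frac N{p-1})$.

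Biswas and Quaas \cite[Theorems~1.1 and~1.3]{BQ} studied the homogeneous solutions of \eqref{mp} when $\omega$ is a $C^2$ domain with $\overline\omega\ne\Sp$. They showed that each $\beta\in\mathcal I$ occurs for some eigenvalue $\mu$, whose sign changes at two exponents $\beta^-<0<\beta^+$. When $p-1>sp$ or $p=2$, they obtained \emph{fundamental solutions}, that is, homogeneous solutions with $\mu=0$ and exponents $\beta^\pm$.

Our main result describes all solutions of \eqref{mp}, homogeneous or not, for all values of the parameters. Set
\[
\beta^*:=\frac{N-sp}{p},\qquad
\mu^*:=\inf_{0\ne\phi\in C_c^\infty(\Cw)}\frac{\frac12\iint|\phi(x)-\phi(y)|^p|x-y|^{-N-sp}\,dx\,dy}{\int|x|^{-sp}|\phi|^p\,dx}.
\]

\begin{theorem}\label{mt}
\begin{itemize}
\item[(a)] If $\mu>\mu^*$, there is no entire solution.
\item[(b)] If $\mu=\mu^*$, there is exactly one entire solution up to a positive factor. It is homogeneous with exponent $\beta^*$.
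\item[(c)] If $\mu<\mu^*$, there are homogeneous entire solutions $\Phi^\pm$, with exponents $\beta^-(\mu)<\beta^*<\beta^+(\mu)$, such that the finite limits
\[
a(u):=\lim_{x\to0}\frac{u(x)}{\Phi^+(x)},\qquad b(u):=\lim_{|x|\to\infty}\frac{u(x)}{\Phi^-(x)}
\]
exist for every entire solution $u$. The map $u\mapsto(a(u),b(u))$ is a bijection from the set of entire solutions onto $[0,\infty)^2\setminus\{(0,0)\}$.
\item[(d)] In case \textup{(c)}, $u\le v$ if and only if $a(u)\le a(v)$ and $b(u)\le b(v)$. Moreover, with $C=C(N,s,p,\omega,\mu)$,
\[
\max\{a(u)\Phi^+,b(u)\Phi^-\}\le u\le C\max\{a(u)\Phi^+,b(u)\Phi^-\}.
\]
\end{itemize}
\end{theorem}

Thus each combination $a\Phi^++b\Phi^-$ has exactly one nonlinear substitute. The second theorem is local. Away from the region where the equation holds, $u$ may be any nonnegative function with finite tail.

\begin{theorem}\label{thm:sing}
Let $\mu<\mu^*$ and $\rho>0$. There is $\gamma=\gamma(N,s,p,\omega,\mu)>0$ with the following properties.
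\begin{itemize}
\item[(a)] If $u$ solves \eqref{mp} in $B_\rho\setminus\{0\}$, there is $c\in(0,\infty)$ such that, as $x\to0$,
\[
\text{either}\quad u/\Phi^+=c+O(|x|^\gamma)\qquad\text{or}\quad u/\Phi^-\to c .
\]
\item[(b)] If $u$ solves \eqref{mp} in $\R^N\setminus\overline{B_\rho}$, there is $c\in(0,\infty)$ such that, as $|x|\to\infty$,
\[
\text{either}\quad u/\Phi^-=c+O(|x|^{-\gamma})\qquad\text{or}\quad u/\Phi^+\to c .
\]
\end{itemize}
\end{theorem}

For $\mu>\mu^*$ there are no such local solutions (Section~\ref{sec:crit}). We do not determine the local asymptotics at $\mu=\mu^*$, where logarithmic factors are to be expected.

The classification also determines the homogeneous eigenvalues. We say that $\Cw$ has \emph{nonpolar complement} if $C_c^\infty(\Rz)\not\subset W^{s,p}_0(\Cw)$. This holds, for instance, when $\Sp\setminus\omega$ has positive measure.

\begin{theorem}\label{thm:curve}
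\begin{itemize}
\item[(a)] For each $\beta\in\mathcal I$ there is exactly one $\mu=\mu_\omega(\beta)$ for which \eqref{mp} has a homogeneous solution with exponent $\beta$, and this solution is unique up to a factor.
\item[(b)] The function $\mu_\omega$ is continuous, strictly increasing for $\beta\le\beta^*$ and strictly decreasing for $\beta\ge\beta^*$. It equals $\mu^*$ at $\beta^*$ and tends to $-\infty$ at both ends of $\mathcal I$.
\item[(c)] If $\Cw$ has nonpolar complement, then $\mu^*>0$, and both $0$ and $\frac{N-sp}{p-1}$ lie strictly between $\beta^-(0)$ and $\beta^+(0)$.
\end{itemize}
\end{theorem}

For the cones of \cite{BQ}, the exponents $\beta^\pm$ of that paper are $\beta^\pm(0)$ (Remark~\ref{rem:BQ}). So the restriction $p-1>sp$ is not needed there, and the two fundamental solutions describe every positive solution at the vertex and at infinity.

\medskip
\noindent{\bf Novelty and related work.} The main contributions are the classification without homogeneity or growth assumptions, its validity for every $\mu$, and the exact local asymptotics. For $p=2$ and $\mu=0$, homogeneous profiles and the Martin representation are due to \cite{BB,BKK}. For fully nonlinear uniformly elliptic operators in cones see \cite{ASS} in the local case and \cite{NPQ} in the nonlocal one. For the $p$-Laplacian, isolated singularities, separable solutions and potentials of Hardy type are treated in \cite{KV}, \cite{PV} and \cite{FP}, respectively.

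For the fractional $p$-Laplacian, the Hardy constant of $\R^N$ is computed in \cite{FS}, and the monotonicity in Theorem~\ref{thm:curve}(b) is known for the explicit powers on a half-line \cite{BBZ}. Solutions of the Hardy equation in $\Rz$ that obey two-sided power bounds are studied in \cite{Har}. Nystr\"om \cite{Ny} classifies the nonnegative solutions in a half-space with $\mu=0$ and no boundary singularity when $p\ge2$. He also proves a boundary Harnack inequality in Reifenberg flat domains for $2\le p<2/(1-s)$. An interior strong comparison principle for $\mu=0$ and all $s,p$ is due to Li and Wang \cite{LW}. We need comparison up to an irregular boundary and with a potential, so we prove it in Section~\ref{sec:local}.

That proof is a De Giorgi iteration for $(u-v)_+$. It exploits the gain that a nonlocal operator receives from the set where $v>u$, an idea familiar from \cite{RS} and \cite[Proposition~3.3]{BQ}. The core of the paper is Section~\ref{sec:annuli}. Hardy's inequality shows that, near the vertex or infinity, the size of $|x|^{\beta^*}u$ grows or decays exponentially in $\log|x|$. The test functions of D\'iaz and Sa\'a \cite{DS} then show that an inequality between two solutions travels in the direction of decay, with summable losses. This takes the place of barriers built by adding solutions. We also use blow-up at the upper limit of a quotient, as in \cite{KV,FP,ASS}, and a null sequence in the sense of \cite{PT} when $\mu=\mu^*$.

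Section~\ref{sec:prel} collects preliminaries. After the estimates of Sections~\ref{sec:local} and~\ref{sec:annuli}, Section~\ref{sec:class} treats $\mu<\mu^*$. Section~\ref{sec:crit} treats $\mu\ge\mu^*$ and proves Theorem~\ref{thm:curve}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and notions of solution}

We write $\delta u:=u(x)-u(y)$, $k(x,y):=|x-y|^{-N-sp}$, $d\nu:=k\,dx\,dy$, and
\begin{gather*}
\E(u,\phi):=\frac12\iint\Psi(\delta u)\,\delta\phi\,d\nu,\qquad
Q_\mu(\phi):=\frac12\iint|\delta\phi|^pd\nu-\mu\int\frac{|\phi|^p}{|x|^{sp}}\,dx,\\
T(u):=\int_{\R^N}\frac{|u(y)|^{p-1}}{(1+|y|)^{N+sp}}\,dy,\qquad \sigma:=\min\{p,2\},\qquad q:=\max\{p,2\},\qquad p':=\frac p{p-1}.
\end{gather*}
The space $\Ls$ consists of the functions with $T(u)<\infty$, and $W_0^{s,p}(D)$ is the closure of $C_c^\infty(D)$ in $W^{s,p}(\R^N)$. For open sets $D$ and $O$, let
\[
X(D,O):=\big\{u\in\Ls:\ u\ge0\text{ in }\R^N,\ \ \eta u\in W_0^{s,p}(D)\text{ for all }\eta\in C_c^\infty(O)\big\}.
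\]
Inequalities between functions hold almost everywhere. The inequality $\pl u\le f$ in an open set means that $\E(u,\phi)\le\int f\phi$ for all smooth $\phi\ge0$ compactly supported in that set.

\begin{definition}\label{def:sol}
Let $O\subset\Rz$ be open. A \emph{solution} of \eqref{mp} \emph{in} $O$ is a function $u\in X(\Cw,O)$, $u\not\equiv0$, with $\pl u=\mu|x|^{-sp}u^{p-1}$ in $\Cw\cap O$.
\end{definition}

\subsection{The toolbox}

\begin{itemize}
\item[\textbf{(K1)}] \emph{Test functions.} Let $u\in X(D,O)$, and let $\phi\in W^{s,p}(\R^N)$ have compact support in $O$ and satisfy $0\le\phi\le Cu$. Then $\phi$ is an admissible test function in $D\cap O$ for functions in $X(\R^N,O)$. Indeed, take $\eta=1$ on the support of $\phi$ and $\psi_j\in C_c^\infty(D)$ with $\psi_j\to\eta u$, and mollify $\min\{\phi,C(\psi_j)_+\}$.

\item[\textbf{(K2)}] \emph{Boundedness and continuity} \cite[Sections~6 and~8]{Co}. A nonnegative $u\in W^{s,p}_{\rm loc}(O)\cap\Ls$ with $\pl u\le\Lambda(1+u^{p-1})$ in $O$ is locally bounded in $O$. Weak solutions with locally bounded right-hand side are continuous.

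The first statement applies to any $u\in X(D,O)$ with $\pl u\le\Lambda u^{p-1}$ in $D\cap O$, because this inequality then holds in all of $O$. To see this, test with $\phi h$, where $0\le\phi\in C_c^\infty(O)$ and $h=\min\{u/\epsilon,1\}$. Then use $\Psi(\delta u)\delta(\phi h)\ge\max\{h(x),h(y)\}\Psi(\delta u)\delta\phi$ and let $\epsilon\to0$.

\item[\textbf{(K3)}] \emph{Energy bounds and stability.} Let $u\in X(D,O)$, $u\le M$ in $O$, $T(u)\le M$, and $\pl u\le M$ in $D\cap O$. Then $\|u\|_{W^{s,p}(O')}\le C(N,s,p,M,O',O)$ for $O'\Subset O$. This is the Caccioppoli inequality \cite[Theorem~1.4]{DKP}, obtained by testing with $u\eta^p$. A sequence with these bounds has a subsequence converging a.e.\ in $O$. If also $T(u_j-u)\to0$, then $u\in X(D,O)$ and $\E(u_j,\phi)\to\E(u,\phi)$ for $\phi\in C_c^\infty(O)$, since $\Psi(\delta u_j)\rightharpoonup\Psi(\delta u)$ in $L^{p'}(O'\times O',\nu)$.

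\item[\textbf{(K4)}] \emph{Radial powers} (\cite{DQ}; \cite[Theorem~2.3]{BQ}). For $\beta\in\mathcal I$, the function $|x|^{-\beta}$ solves \eqref{mp} with $\omega=\Sp$ and $\mu=C(\beta)$. Here $C$ is continuous on $\mathcal I$ and vanishes at $0$ and at $\frac{N-sp}{p-1}$.

\item[\textbf{(K5)}] \emph{Absorption} \cite[Lemma~6.1]{Gi}. If $f\ge0$ is bounded on $[r_0,r_0+1]$ and $f(r)\le\frac12f(R)+B(R-r)^{-\alpha}$ for all $r<R$ in this interval, then $f(r_0)\le C(\alpha)B$.
\end{itemize}

\subsection{Elementary lemmas}

For $a,b\in\R$ with $b\ne0$, and with constants depending only on $p$,
\begin{equation}\label{eq:elem}
|\Psi(a)-\Psi(a-b)|\asymp(|a|+|b|)^{p-2}|b|\le(|a|+|b|)^{p-\sigma}|b|^{\sigma-1}.
\end{equation}
The next lemma is a form of the discrete Picone inequality \cite{FS,BF}.

\begin{lemma}\label{lem:picone}
For $v,\zeta\ge0$ and $\phi=v\zeta$, let $P(\phi,v):=|\delta\phi|^p-\Psi(\delta v)\,\delta(v\zeta^p)$. Then $P\ge0$, with equality where $\delta\zeta=0$, and $P>0$ where $v(x)v(y)\,\delta\zeta\ne0$. If $\zeta\le1$, then
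\begin{equation}\label{eq:Pup}
P(\phi,v)\le C\,v(x)v(y)^{\sigma-1}\big(|\delta v|+v(y)|\delta\zeta|\big)^{p-\sigma}|\delta\zeta|^\sigma .
\end{equation}
If $v$ is a solution in $O$, and $\phi\in W^{s,p}(\R^N)$ has compact support in $O$ with $0\le\phi\le Cv$, then
\begin{equation}\label{eq:gs}
Q_\mu(\phi)=\frac12\iint P(\phi,v)\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
Differentiating with respect to the value $\zeta(x)$ gives
\[
P=p\,v(x)\int_{\zeta(y)}^{\zeta(x)}\Big[\Psi\big(z\,\delta v+v(y)(z-\zeta(y))\big)-\Psi(z\,\delta v)\Big]dz .
\]
The pointwise claims follow from this formula and \eqref{eq:elem}. For \eqref{eq:gs}, test the equation with $\phi^pv^{1-p}$, which is a Lipschitz function of $(\phi,v)$ on $\{0\le\phi\le Cv\}$.
\end{proof}

\section{A local comparison principle}\label{sec:local}

\begin{lemma}\label{lem:key}
For every $M\ge1$ there is $A=A(N,s,p,M)\ge1$ with the following property. Let $D$ be open, $|V|\le M$, $0<\kappa\le1$ and $\varepsilon:=\kappa^A/A$. Let $u\in X(D,B_4)$ and $v\in X(\R^N,B_4)$ satisfy $u\le M$ in $B_4$, $T(u)\le M$, and
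\begin{gather*}
\pl u\le Vu^{p-1}+\varepsilon,\qquad \pl v\ge Vv^{p-1}\qquad\text{in }D\cap B_4,\\
T((v-u)_+)\ge\kappa,\qquad T((u-v)_+)\le\varepsilon .
\end{gather*}
Then $u\le v$ in $B_1$.
\end{lemma}

\begin{proof}
Constants depend only on $N,s,p,M$. Set
\[
w:=(u-v)_+,\quad z:=u-w=\min\{u,v\},\quad F:=\Psi(\delta u)-\Psi(\delta z),\quad \bar w:=\max\{w(x),w(y)\}.
\]
Note that $F\,\delta w\ge0$. For $1\le r\le3$ let
\[
J:=F\,\delta w+\one_{\{p>2\}}|\delta u|^p\bar w^2,\qquad Y(r):=\int_{B_r}w+\iint_{B_r\times B_r}J\,d\nu,\qquad Z(r):=\int_{B_r}w^\sigma .
\]
These quantities are finite. Given $1\le r<R\le3$, let $\eta\in C_c^\infty(B_{(r+R)/2})$ satisfy $0\le\eta\le1$, $\eta=1$ in $B_r$ and $|\nabla\eta|\le C/(R-r)$.

\emph{Step 1: the gain.} Since $z=v$ wherever $w>0$,
\[
\E(z,w\eta)=\E(v,w\eta)+\int Gw\eta,\qquad G(x):=\int\big[\Psi(v(x)-z(y))-\Psi(v(x)-v(y))\big]k(x,y)\,dy .
\]
Let $x\in B_3$ with $w(x)>0$, so that $v(x)\le M$, and put $h:=(v-u)_+=v-z$. By \eqref{eq:elem}, the bracket is at least $ch^{p-1}$ if $p\ge2$, and at least $c(M+u+h)^{p-2}h$ if $p<2$; here $u$ and $h$ are evaluated at $y$. In the second case choose $\theta=c\kappa^{1/(p-1)}\le1$ so that the set $\{h<\theta(M+u)\}$ contributes at most $\kappa/2$ to $T(h)$. Off this set the bracket is at least $c\theta^{2-p}h^{p-1}$. In both cases
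\[
G(x)\ge\kappa_1:=c\kappa^{1/(\sigma-1)},
\]
and we may assume $2\varepsilon\le\kappa_1\le1$. Test both inequalities with $w\eta$. Since $|u^{p-1}-v^{p-1}|\le Cw^{\sigma-1}$ on $\{w>0\}\cap B_3$, we get
\begin{equation}\label{eq:k1}
\iint F\,\delta(w\eta)\,d\nu+\kappa_1\int w\eta\le CZ(R).
\end{equation}

\emph{Step 2: an energy inequality.} On $B_R\times B_R$ we have $F\delta(w\eta)\ge\eta(x)F\delta w-|F|\bar w|\delta\eta|$. For $x\in B_R$ and $y\notin B_R$,
\[
F\ge\Psi(\delta u)-\Psi(\delta u+w(y))\ge-C\Theta(y),\qquad\Theta:=(M+u)^{p-\sigma}w^{\sigma-1}.
\]
If $p>2$, we also test the inequality for $u$ with $uw^2\eta$. On $B_R\times B_R$, Young's inequality and \eqref{eq:elem} give
\[
\Psi(\delta u)\,\delta(uw^2)\ge\tfrac12|\delta u|^p\bar w^2-2M|\delta u|^{p-1}\bar w|\delta w|\ge\tfrac14|\delta u|^p\bar w^2-C_1F\delta w .
\]
For $x\in B_R$ and $y\notin B_R$ we use $\Psi(\delta u)\ge-u(y)^{p-1}$. The result is
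\[
\iint_{B_R\times B_R}\Big[\eta(x)\big(\tfrac14|\delta u|^p\bar w^2-C_1F\delta w\big)-M|\delta u|^{p-1}\bar w^2|\delta\eta|\Big]d\nu\le\frac{CZ(R)}{(R-r)^{N+sp}},
\]
and we add $(2C_1)^{-1}$ times this inequality to \eqref{eq:k1}.

The coefficients of $|\delta\eta|$ satisfy, on $B_3\times B_3$,
\begin{equation}\label{eq:k2}
|F|\bar w+\one_{\{p>2\}}|\delta u|^{p-1}\bar w^2\le CJ^{1/p'}\bar w^{\sigma/p}.
\end{equation}
For $p\le2$ this follows from $|F|\le C|\delta w|^{p-1}$, which gives $|F|^{p'}\le CF\delta w$. For $p>2$ we have $|F|\le C|\delta w|^{p-1}+C|\delta u|^{p-2}|\delta w|$. We then use $|\delta w|^p\le CJ$, $\bar w\le M$, and
\[
|\delta u|^{p-2}|\delta w|\bar w\le CJ^{1/2}\big(|\delta u|^p\bar w^2\big)^{\frac{p-2}{2p}}\bar w^{2/p},\qquad
|\delta u|^{p-1}\bar w^2=\big(|\delta u|^p\bar w^2\big)^{1/p'}\bar w^{2/p}.
\]
By \eqref{eq:k2} and H\"older's inequality, for every $p>1$,
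\begin{equation}\label{eq:k3}
\iint_{B_r\times B_r}J\,d\nu+\kappa_1\int w\eta\le\frac{CY(R)^{1/p'}Z(R)^{1/p}}{R-r}+\frac{CZ(R)}{(R-r)^{N+sp}}+C_2\,\tau(r,R)\int w\eta,
\end{equation}
where $\tau(r,R):=\sup_{|x|<(r+R)/2}\int_{\R^N\setminus B_R}\Theta(y)k(x,y)\,dy$.

\emph{Step 3: initial smallness.} Since $w\le u$, we have $\tau(r,R)\le C(R-r)^{-N-sp}$. Also $Z(R)\le C\int_{B_3}w$. So \eqref{eq:k3} and Young's inequality yield
\[
Y(r)\le\tfrac12Y(R)+C(R-r)^{-N-p}\int_{B_3}w .
\]
By (K5), $Y(2)\le C\int_{B_3}w\le C_3\varepsilon^{1/p}=:y_0$.

\emph{Step 4: iteration.} On $B_3\times B_3$ we have $J\ge c|\delta w|^q$. Hence $\|w\|^q_{W^{sp/q,q}(B_r)}\le CY(r)$. By the Sobolev inequality, $\|w\|_{L^{q_1}(B_r)}^q\le CY(r)$ for some $q_1>q$. Interpolating between $L^1$ and $L^{q_1}$, we find
\[
Z(r)\le CY(r)^{1+\vartheta},\qquad\vartheta:=\frac{\sigma-1}{q_1-1}\Big(\frac{q_1}q-1\Big)>0 .
\]
Let $r_j:=1+2^{-j}$, $Y_j:=Y(r_j)$ and $\tau_j:=\tau(r_{j+1},r_j)$. Split $\R^N\setminus B_{r_j}$ into $\R^N\setminus B_2$ and the shells $B_{r_i}\setminus B_{r_{i+1}}$, $i<j$. On the $i$-th shell $|x-y|\ge2^{-i-3}$, so H\"older's inequality gives
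\[
\tau_j\le C\varepsilon^{\frac{\sigma-1}{p-1}}+C\sum_{i<j}2^{i(N+sp)}Y_i^{\sigma-1}.
\]
If $C_2\tau_j\le\kappa_1/2$ and $Y_j\le1$, then \eqref{eq:k3} gives
\[
Y_{j+1}\le C\kappa_1^{-1}2^{j(N+sp)}Y_j^{1+\vartheta/p}.
\]
Fix $L$ with $L^{\min\{\vartheta/p,\,\sigma-1\}}=2^{N+sp+1}$, and suppose that $Y_i\le y_0L^{-i}$ for $i\le j$. If $A$ is large, independently of $j$ and $\kappa$, then $y_0\le1$ and
\[
C_2\tau_j\le C\varepsilon^{(\sigma-1)/p}\le\kappa_1/2,\qquad
Y_{j+1}\le C\kappa_1^{-1}y_0^{\vartheta/p}\,y_0L^{-j}\le y_0L^{-j-1}.
\]
By induction $Y_j\to0$, so $w=0$ in $B_1$.
\end{proof}

By translation, dilation and a finite covering, the lemma holds with $B_1,B_4$ replaced by any bounded open sets $O'\Subset O$. The constant $A$ then depends on these sets.

\begin{corollary}\label{cor:local}
Let $D$ be open, let $O'\Subset O$ be bounded open sets, and let $|V_1|,|V_2|\le\Lambda$. Let $u\in X(D,O)$ and $v\in X(\R^N,O)$ satisfy $T(u)=1$ and
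\[
\pl u\le V_1u^{p-1},\qquad\pl v\ge V_2v^{p-1}\qquad\text{in }D\cap O .
\]
There are positive constants $C,c,\varepsilon_0,\gamma_0$, depending only on $N,s,p,\Lambda,O',O$, such that:
\begin{itemize}
\item[(a)] $u\le C$ in $O'$, and $\|u\|_{W^{s,p}(O')}\le C$.
\item[(b)] If $T(v)=1$, then $u\le Cv$ in $O'$. If also $O\subset D$, then $v\ge c$ in $O'$.
\item[(c)] If $V_1\le V_2$ and $T((u-v)_+)\le\varepsilon\le\varepsilon_0$, then $u\le(1+C\varepsilon^{\gamma_0})v$ in $O'$.
\item[(d)] If $V_1\le V_2$, $u\le v$ in $\R^N$ and $u\not\equiv v$, then $u\le(1-h)v$ in $O'$ for some $h>0$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) We may take $O'=B_1$ and $O=B_3$. By (K2), $S(r):=\sup_{B_r}u$ is finite for $r\le2$. Let $1\le r<R\le2$ and $x_0\in B_r$, and put
\[
\rho:=c_1(R-r),\qquad h:=S(R)+C_1\rho^{-N/(p-1)},\qquad\tilde u:=u(x_0+\rho\,\cdot)/h,
\]
with $c_1\le\frac14$. Then $\tilde u\le1$ in $B_4$, $\pl\tilde u\le\Lambda\rho^{sp}$ in the rescaled domain, and $T(\tilde u)\le CC_1^{1-p}$. For $c_1$ small and $C_1$ large, Lemma~\ref{lem:key} applies to $\tilde u$ and the constant $\frac12$, with $V=0$. Thus $S(r)\le h/2$. Now use (K5) and (K3).

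In the remaining parts we apply Lemma~\ref{lem:key} on a set between $O'$ and $O$, where $u\le C$.

(b) Apply it to $hu$ and $v$ with $V=-\Lambda$ and $h$ small. Here $\pl(hu)\le V(hu)^{p-1}+Ch^{p-1}$, $T((hu-v)_+)\le h^{p-1}$ and $T((v-hu)_+)\ge c$. If $O\subset D$, we may take $u$ constant.

(c) For $0<h\le1$ we have $hu\le((1+h)v-u)_++2(u-v)_+$. Hence $T(((1+h)v-u)_+)\ge ch^{p-1}-C\varepsilon$. Apply the lemma to $u$ and $(1+h)v$, with $h=C\varepsilon^{1/(A(p-1))}$.

(d) As $h\to0$, $T((u-(1-h)v)_+)\to0$ and $T(((1-h)v-u)_+)\to T(v-u)>0$.
\end{proof}

\section{Solutions in long annuli}\label{sec:annuli}

From now on, constants may depend on $N,s,p,\omega,\mu$. Set
\begin{gather*}
A(t_1,t_2):=\{e^{t_1}<|x|<e^{t_2}\},\qquad A_\ell:=A(-\ell,\ell),\\
u_t(x):=e^{t\beta^*}u(e^tx),\qquad n(t)=n_u(t):=T(u_t)^{1/(p-1)}.
\end{gather*}
The map $u\mapsto u_t$ preserves \eqref{mp} and both terms of $Q_\mu$. A change of variables gives
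\begin{equation}\label{eq:slow}
n(t')\le e^{C|t-t'|}n(t)\qquad(t,t'\in\R).
\end{equation}
Let $u,v$ be solutions in $A(t-\ell',t+\ell')$, let $\ell<\ell'$, and let $B\Subset\Cw\cap A_{\ell'}$ be a ball. Corollary~\ref{cor:local} gives, with constants depending on $\ell,\ell',B$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\|u_t\|_{L^\infty(A_\ell)}+\|u_t\|_{W^{s,p}(A_\ell)}\le Cn_u(t),\qquad u_t\ge c\,n_u(t)\ \text{ in }B,\\
u_t/v_t\asymp n_u(t)/n_v(t)\ \text{ in }\Cw\cap A_\ell .
\end{gathered}
\end{equation}
In particular, for a solution in $A(t-1,t+1)$,
\begin{equation}\label{eq:mass}
\int_{A(t-1,t+1)}|x|^{-sp}u^p\,dx\ge c\,n(t)^p .
\end{equation}

\subsection{Tails, compactness and cut-offs}

Let $\Gamma(x,y):=u(x)u(y)^{\sigma-1}(u(x)+u(y))^{p-\sigma}$ and $\Delta(x,y):=\big|\log|x|-\log|y|\big|$.

\begin{lemma}\label{lem:tail}
\begin{itemize}
\item[(a)] Let $u$ be a solution in $A(t-\ell,t+\ell)$, with $\ell\ge1$. Then, uniformly for bounded $\mu$,
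\begin{align}
T(u_t\one_{\R^N\setminus A_\ell})&\le Ce^{-c\ell}n(t)^{p-1},\label{eq:tail}\\
\int_{\{\Delta(x,y)\ge\ell\}}\Gamma(x,y)k(x,y)\,dy&\le Ce^{-c\ell}n(t)^p|x|^{-N}\qquad\text{for }|x|=e^t.\label{eq:far}
\end{align}
\item[(b)] Let $u^j$ be solutions in $A_{\ell_j}$ with parameters $\mu_j\to\mu$, where $\ell_j\to\infty$ and $T(u^j)=1$. Then a subsequence converges a.e.\ and in $\Ls$ to an entire solution $u$. If $\mu_j=\mu$, then along this subsequence $u^j/u\to1$ uniformly in each $\Cw\cap A_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We may take $t=0$ and $n(0)=1$. Let $\tau(j):=\int_{|y|>e^j}u^{p-1}|y|^{-N-sp}dy$. For $0\le j\le\ell-1$, apply the lower bound in \eqref{eq:basic} to $u_j$ on a fixed ball in $\Cw\cap A(0,1)$. It gives $\tau(j)-\tau(j+1)\ge c\tau(j)$, so $\tau$ decays geometrically. The same argument applies to $\int_{|y|<e^{-j}}u^{p-1}dy$, and \eqref{eq:tail} follows. For $|x|=1$ and $y\notin A_1$ we have $u(x)\le C$ and $k(x,y)\le C(1+|y|)^{-N-sp}$. So \eqref{eq:far} follows from \eqref{eq:tail} and H\"older's inequality.

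(b) By \eqref{eq:basic} and (K3), a subsequence converges a.e.\ and locally boundedly in $\Rz$. By \eqref{eq:tail} it converges in $\Ls$. Hence $T(u)=1$, and $u$ is a solution by (K3). The last claim is Corollary~\ref{cor:local}(c), applied in both directions.
\end{proof}

\begin{lemma}\label{lem:cut}
\begin{itemize}
\item[(a)] If $\mu<\mu^*$, there is $K$ such that every solution in $A(t_1,t_2)$, with $t_1,t_2$ finite, satisfies
\begin{equation}\label{eq:three}
\int_{t_1}^{t_2}n^p\,dt\le K\big(n(t_1)^p+n(t_2)^p\big).
\end{equation}
\item[(b)] Let $\mu\in\R$ and let $u$ be an entire solution with $n$ bounded. Then $Q_\mu(u\zeta^{(m)})\to0$ as $m\to\infty$, where $\zeta^{(m)}:=\min\{1,(2-|\log|x||/m)_+\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be a solution in $A(t_1,t_2)$. Let $0\le\zeta\le1$ be an $h$-Lipschitz function of $\log|x|$, with $h\le1$, supported where $t_1+3\le\log|x|\le t_2-3$. The function $P=P(u\zeta,u)$ is symmetric and vanishes where $\delta\zeta=0$. Hence \eqref{eq:gs} gives
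\[
0\le Q_\mu(u\zeta)\le\iint_{\{\zeta(x)>0\}}P\,d\nu .
\]
By \eqref{eq:Pup}, \eqref{eq:basic} and H\"older's inequality, the pairs with $\Delta\le1$ and $x\in A(t-\frac12,t+\frac12)$ contribute at most $Ch^\sigma n(t)^p$. For the pairs with $\Delta>1$ we use $P\le C\Gamma|\delta\zeta|^\sigma$ and \eqref{eq:far}.

(a) By \eqref{eq:slow} we may assume $t_2-t_1>10$. Take $h=1$ and $\zeta=1$ in $A(t_1+4,t_2-4)$, and let $d(t):=\min\{t-t_1,t_2-t\}$. If $|x|=e^t$ and $\delta\zeta\ne0$, then $\Delta\ge d(t)-4$. By \eqref{eq:mass} and Hardy's inequality,
\[
c\int_{t_1+5}^{t_2-5}n^p\,dt\le(\mu^*-\mu)\int\frac{(u\zeta)^p}{|x|^{sp}}\,dx\le Q_\mu(u\zeta)\le C\int_{t_1}^{t_2}e^{-cd(t)}n^p\,dt .
\]
For $d_0$ large, the part of the last integral where $d\ge d_0$ is absorbed on the left. The part where $d<d_0$ is estimated by \eqref{eq:slow}.

(b) Now $h=1/m$ and $|\delta\zeta^{(m)}|\le\Delta/m$. Splitting according to $\ell\le\Delta<\ell+1$, we obtain
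\[
Q_\mu(u\zeta^{(m)})\le Cm^{1-\sigma}\sup n^p\sum_{\ell\ge0}(\ell+1)^\sigma e^{-c\ell}\to0.\qedhere
\]
\end{proof}

\subsection{Two types of solutions}

In the rest of this section $\mu<\mu^*$. Each statement below has a mirror image, in which $t$ is replaced by $-t$ and the vertex is exchanged with infinity. The estimates \eqref{eq:slow}--\eqref{eq:three} have the same form in both directions, so we prove only one statement of each pair.

We say that $u$ is \emph{of type} $+$, respectively \emph{of type} $-$, on an interval if for all $t\le t'$ in it
\[
n(t')\le K_0e^{-c_0(t'-t)}n(t),\qquad\text{respectively}\qquad n(t)\le K_0e^{-c_0(t'-t)}n(t').
\]
The positive constants $K_0,c_0$ are fixed by the next lemma and do not depend on $u$.

\begin{lemma}\label{lem:dich}
Let $u$ be a solution in $A(-\infty,t_0)$. If $\liminf_{t\to-\infty}n<\infty$, then $u$ is of type $-$ on $(-\infty,t_0)$. Otherwise it is of type $+$ on some $(-\infty,t_0')$.

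Let $u$ be a solution in $A(t_0,\infty)$. If $\liminf_{t\to\infty}n<\infty$, then $u$ is of type $+$ on $(t_0,\infty)$. Otherwise it is of type $-$ on some $(t_0',\infty)$.
\end{lemma}

\begin{proof}
Suppose that $\liminf_{t\to-\infty}n<\infty$. By \eqref{eq:three}, $I(t):=\int_{-\infty}^tn^p$ is finite. So the lower limit is $0$, and \eqref{eq:three} gives $I\le Kn^p=KI'$. Also $n^p\le CI$ by \eqref{eq:slow}. Therefore
\[
n(t)^p\le CI(t)\le Ce^{-(t'-t)/K}I(t')\le CKe^{-(t'-t)/K}n(t')^p .
\]
Otherwise, choose $t_0'\le t_0-1$ with $n\ge n(t_0)$ on $(-\infty,t_0')$. There $I(t):=\int_t^{t_0}n^p$ satisfies $cn^p\le I\le2Kn^p=-2KI'$, and we conclude in the same way.
\end{proof}

\subsection{Propagation of inequalities}

\begin{lemma}\label{lem:step}
There are $\ell_0,\gamma>0$ with the following property. Let $u,v$ be solutions in $A_\ell$, with $\ell\ge\ell_0$. Suppose that $u$ is of type $-$ on $(-\ell,\ell)$ and $u\le v$ in $A(0,\ell)$, or that $u$ is of type $+$ on $(-\ell,\ell)$ and $u\le v$ in $A(-\ell,0)$. Then $u\le(1+e^{-\gamma\ell})v$ in $A_1$.
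\end{lemma}

\begin{proof}
Consider type $-$. Normalise $n_u(0)=1$, so that $n_u(t)\le K_0e^{c_0t}$ for $-\ell\le t\le0$. Put
\[
\chi:=(u^p-v^p)_+,\qquad\zeta:=\min\{1,(\log|x|+\ell-3)_+\}\,\one_{A_\ell}.
\]
The jump of $\zeta$ at $|x|=e^\ell$ is harmless, because $\chi=0$ in $A(0,\ell)$. By \eqref{eq:basic}, $u$ and $v$ are comparable on compact subsets of $A_\ell$. So (K1) allows us to test the equation for $u$ with $\zeta\chi u^{1-p}$ and the equation for $v$ with $\zeta\chi v^{1-p}$. The right-hand sides coincide, and subtracting gives
\begin{equation}\label{eq:DS}
\iint\big[\zeta(x)H(x,y)+\zeta(y)H(y,x)\big]d\nu=0,
\end{equation}
where
\[
H(x,y):=\chi(x)\Big[\Psi\Big(1-\frac{u(y)}{u(x)}\Big)-\Psi\Big(1-\frac{v(y)}{v(x)}\Big)\Big]
\]
if $x\in A_\ell$ and $\chi(x)>0$, and $H(x,y):=0$ otherwise.

The function $\mathcal D(x,y):=H(x,y)+H(y,x)$ is nonnegative on $A_\ell\times A_\ell$. Indeed, it equals $P(u,v)+P(v,u)$ if $\chi(x),\chi(y)>0$. If $\chi(x)>0=\chi(y)$, then $u(y)/u(x)\le v(y)/v(x)$. From \eqref{eq:DS},
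\begin{equation}\label{eq:DS2}
\iint\min\{\zeta(x),\zeta(y)\}\,\mathcal D\,d\nu\le2\iint(\delta\zeta)_+\,H(x,y)_-\,d\nu .
\end{equation}

\emph{The right-hand side.} Only points $x$ with $t:=\log|x|\in(-\ell+3,0)$ contribute, and for them $\delta\zeta>0$ forces $\Delta\ge t+\ell-4$. The contributing pairs with $\Delta\le1$ lie in $A(-\ell+2,-\ell+5)$. For these we use
\[
|H|\le u(x)|\delta u|^{p-1}+u(x)\big(u(x)/v(x)\big)^{p-1}|\delta v|^{p-1}.
\]
This bound does not change if $v$ is multiplied by a constant. By \eqref{eq:basic} and H\"older's inequality, these pairs contribute at most $Cn_u(-\ell)^p$. For the other pairs we use $\Psi(1-v(y)/v(x))\le1$, which gives
\[
H_-\le u(x)\big[\Psi(u(x))-\Psi(u(x)-u(y))\big]\le C\Gamma(x,y).
\]
By \eqref{eq:far}, the right-hand side of \eqref{eq:DS2} is therefore at most
\[
Cn_u(-\ell)^p+C\int_{-\ell}^0e^{-c(t+\ell)}n_u(t)^p\,dt\le Ce^{-c'\ell}.
\]

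\emph{The left-hand side.} Let $w:=(u-v)_+$ and $1\le h\le\ell-4$. Fix a ball $B\Subset\Cw\cap A(0,1)$. In $B$ we have $c\le u\le C$ and $u\le v$. In $A(-h,0)$ we have $u\le e^{Ch}$, by \eqref{eq:slow} and \eqref{eq:basic}. Let $y\in B$ and $x\in A(-h,0)$ with $w(x)>0$. Then
\[
\chi(x)\ge u(x)^{p-1}w(x),\qquad\frac{v(y)}{v(x)}\ge\frac{u(y)}{u(x)}\Big(1+\frac{w(x)}{u(x)}\Big).
\]
With \eqref{eq:elem}, this gives
\[
\mathcal D(x,y)\ge w(x)\Big[\Psi(\delta u)-\Psi\Big(\delta u-\frac{u(y)w(x)}{u(x)}\Big)\Big]\ge e^{-Ch}w(x)^q .
\]
Hence $\int_{A(-h,0)}w^q\le e^{Ch-c'\ell}$. Since $w=0$ in $A(0,h)$ and $w\le u$, H\"older's inequality and \eqref{eq:tail} yield
\[
T(w)\le C\big(e^{Ch-c'\ell}\big)^{(p-1)/q}+Ce^{-ch}.
\]
Taking $h$ to be a small fixed multiple of $\ell$, we get $T(w)\le Ce^{-c''\ell}$. Corollary~\ref{cor:local}(c) completes the proof.
\end{proof}

\begin{proposition}\label{prop:prop}
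Let $u,v$ be solutions in $A(t_1,t_2)$, where $-\infty\le t_1<t_2\le\infty$. Let $\ell_0\le\ell<t_2-t_1$, and write $t=\log|x|$.
\begin{itemize}
\item[(a)] If $u$ is of type $-$ on $(t_1,t_2)$, $t_2<\infty$ and $u\le v$ in $A(t_2-\ell,t_2)$, then
\[
u\le\exp\big(Ce^{-\gamma\ell}+Ce^{-\gamma(t-t_1)}\big)\,v\qquad\text{in }A(t_1+\ell_0,t_2).
\]
\item[(b)] If $u$ is of type $+$ on $(t_1,t_2)$, $t_1>-\infty$ and $u\le v$ in $A(t_1,t_1+\ell)$, then
\[
u\le\exp\big(Ce^{-\gamma\ell}+Ce^{-\gamma(t_2-t)}\big)\,v\qquad\text{in }A(t_1,t_2-\ell_0).
\]
\end{itemize}
\end{proposition}

\begin{proof}
For (a), let $\tau_j:=t_2-\ell-j$ and $m_j:=\min\{\ell+j,\tau_j-t_1\}$. Suppose that $u\le M_jv$ in $A(\tau_j,t_2)$ and $\tau_j\ge t_1+\ell_0$. Lemma~\ref{lem:step}, applied to $u_{\tau_j}$ and $M_jv_{\tau_j}$ in $A_{m_j}$, gives $u\le M_j(1+e^{-\gamma m_j})v$ in $A(\tau_{j+1},t_2)$. Start from $M_0=1$ and use
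\[
\sum_{j:\ \tau_j\ge t}e^{-\gamma m_j}\le Ce^{-\gamma\ell}+Ce^{-\gamma(t-t_1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:quot}
Let $u,v$ be solutions in $A(-\infty,t_0)$, of the same type on $(-\infty,t_0)$. Then $u/v$ has a finite positive limit as $x\to0$. For type $+$ the error is $O(|x|^\gamma)$. The same holds in $A(t_0,\infty)$ as $|x|\to\infty$, with error $O(|x|^{-\gamma})$ for type $-$.
\end{proposition}

\begin{proof}
By \eqref{eq:basic}, $u/v\asymp n_u(t)/n_v(t)$ in $A(t-\ell_0,t)$, uniformly for $t\le t_0-1$. Apply Proposition~\ref{prop:prop} to both inequalities. For type $-$, propagate from one fixed such annulus towards the vertex. For type $+$, propagate from an arbitrary small one to a fixed annulus. In both cases $u/v$ and $n_u/n_v$ stay between two positive constants near the vertex.

We may thus assume that $\limsup_{x\to0}u/v=1$. Choose $t_j\to-\infty$ such that the supremum of $u/v$ in $A(t_j-1,t_j+1)$ tends to $1$. By Lemma~\ref{lem:tail}(b), along a subsequence $u_{t_j}/n_v(t_j)$ and $v_{t_j}/n_v(t_j)$ converge to entire solutions $\bar u$ and $\bar v$, with $\bar u\le\bar v$ and $\sup_{A_1}\bar u/\bar v=1$. Corollary~\ref{cor:local}(d) gives $\bar u=\bar v$. Hence, for each $\ell$, $u/v\to1$ uniformly in $A(t_j-\ell,t_j)$.

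Now apply Proposition~\ref{prop:prop} from these annuli to the pairs $(u,(1+\epsilon)v)$ and $(v,(1+\epsilon)u)$. Let $j\to\infty$, then $\epsilon\to0$ and $\ell\to\infty$. For type $-$ we obtain $u/v\to1$. For type $+$ we obtain $|\log(u/v)|\le Ce^{-\gamma t_0}|x|^\gamma$ in $A(-\infty,t_0-\ell_0)$.
\end{proof}

\section{Classification below the Hardy constant}\label{sec:class}

Throughout this section $\mu<\mu^*$. We first construct a solution that is large at both ends. The homogeneous solutions will be its blow-up and its blow-down.

\begin{lemma}\label{lem:Xi}
There is an entire solution $\Xi$ with $n_\Xi\ge1$ on $\R$.
\end{lemma}

\begin{proof}
Fix $0\le\psi\in C_c^\infty(\Cw\cap A_1)$ with $T(\psi)=1$. For $m\ge4$, minimise $Q_\mu$ over
\[
\{\phi\in W_0^{s,p}(\Cw\cap A_{m+1}):\ \phi\ge\psi_m+\psi_{-m}\}.
\]
Since $Q_\mu(\phi)\ge(\mu^*-\mu)\int|x|^{-sp}|\phi|^p$, minimising sequences are bounded in $W^{s,p}(\R^N)$. By the compact embedding into $L^p(A_{m+1})$, there is a minimiser $u^m$. For $\phi\in C_c^\infty(\Cw\cap A_{m-1})$, the function $|u^m+\phi|$ is admissible and $Q_\mu(|u^m+\phi|)\le Q_\mu(u^m+\phi)$. Thus $u^m$ is a solution in $A_{m-1}$.

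Write $n=n_{u^m}$. The constraint gives $n(\pm m)\ge1$. On the other hand, \eqref{eq:mass} gives
\[
\int_{-m+2}^{m-2}n^p\,dt\le CQ_\mu(u^m)\le CQ_\mu(\psi_m+\psi_{-m})\le C .
\]
Let $t_m$ minimise $n$ on $[-m,m]$. Then $n(t_m)\to0$, so $m-|t_m|\to\infty$ by \eqref{eq:slow}. Apply Lemma~\ref{lem:tail}(b) to $(u^m)_{t_m}/n(t_m)$.
\end{proof}

\begin{proposition}\label{prop:Phi}
For each sign there is an entire solution $\Phi^\pm$ of type $\pm$ on $\R$, unique up to a factor. It is homogeneous, and the exponents satisfy $\beta^-<\beta^*<\beta^+$.
\end{proposition}

\begin{proof}
Since $n_\Xi\ge1$, Lemma~\ref{lem:dich} shows that $\Xi$ is of type $+$ on some $(-\infty,t_0')$. By Lemma~\ref{lem:tail}(b), $\Xi_t/n_\Xi(t)$ converges along a sequence $t\to-\infty$ to an entire solution $\Phi^+$, which is of type $+$ on $\R$.

Let $u$ be another entire solution of type $+$ on $\R$. By Proposition~\ref{prop:quot}, $u/\Phi^+\to a>0$ at the vertex. Apply Proposition~\ref{prop:prop}(b) with $t_2=\infty$ to $(u,(a+\epsilon)\Phi^+)$ and to $((a-\epsilon)\Phi^+,u)$. Letting $t_1\to-\infty$, $\ell\to\infty$ and $\epsilon\to0$, we get $u=a\Phi^+$.

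In particular $\Phi^+_t=c(t)\Phi^+$, where $c(t)=n(t)/n(0)$ is continuous and $c(t+t')=c(t)c(t')$. So $c(t)=e^{(\beta^*-\beta^+)t}$ for some $\beta^+$, which means that $\Phi^+$ is homogeneous with exponent $\beta^+$. Type $+$ forces $\beta^+>\beta^*$. The mirror argument gives $\Phi^-$.
\end{proof}

By \eqref{eq:basic} and homogeneity,
\begin{equation}\label{eq:ratio}
\Phi^-/\Phi^+\asymp|x|^{\beta^+-\beta^-}\qquad\text{in }\Cw .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sing}]
By Lemma~\ref{lem:dich}, $u$ is of type $+$ or of type $-$ near the end in question. Apply Proposition~\ref{prop:quot} with $v=\Phi^+$ or $v=\Phi^-$ accordingly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}\textup{(c),(d)}]
Let $u$ be entire. The limits $a(u)$ and $b(u)$ exist by Theorem~\ref{thm:sing} and \eqref{eq:ratio}. If $a(u)=0$, then $u$ is of type $-$ near the vertex, so $n(t)\to0$ as $t\to-\infty$. Lemma~\ref{lem:dich}, with $t_0$ arbitrary, shows that $u$ is of type $-$ on $\R$. Hence $u=b(u)\Phi^-$ with $b(u)>0$. In the same way, $b(u)=0$ implies $u=a(u)\Phi^+$.

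In particular $a(\Xi),b(\Xi)>0$. For $c,r>0$, the solution $c\,\Xi(r\,\cdot)$ has the limits $cr^{-\beta^+}a(\Xi)$ and $cr^{-\beta^-}b(\Xi)$. These pairs exhaust $(0,\infty)^2$. Together with the multiples of $\Phi^\pm$, this proves surjectivity.

Next let $a(u)\le a(v)$ and $b(u)\le b(v)$. We claim that $u\le v$. If $a(v)b(v)=0$, then $u$ and $v$ are multiples of the same homogeneous solution, and the claim is clear. Otherwise $\limsup u/v\le1$ at the vertex and at infinity, and $S:=\sup u/v$ is finite by \eqref{eq:basic}. Suppose that $S>1$. Then $u\not\equiv Sv$, and $S$ is also the supremum of $u/v$ in some $A_\ell$. This contradicts Corollary~\ref{cor:local}(d), so the claim holds.

The claim gives injectivity, the equivalence in (d) and the lower bound in (d). The upper bound holds for $\Xi$, by its asymptotics and \eqref{eq:basic}. It then holds with the same constant for every $c\,\Xi(r\,\cdot)$, and it is trivial for the multiples of $\Phi^\pm$.
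\end{proof}

\section{The Hardy constant and the homogeneous eigenvalues}\label{sec:crit}

\begin{proof}[Proof of Theorem~\ref{mt}\textup{(a)}]
Let $v$ be a solution in $O=B_\rho\setminus\{0\}$ or in $O=\R^N\setminus\overline{B_\rho}$. Given $\phi\in C_c^\infty(\Cw)$, some $\phi_t$ is supported in $\Cw\cap O$, where $v$ is locally bounded away from zero. By \eqref{eq:gs}, $Q_\mu(\phi)\ge Q_\mu(|\phi_t|)\ge0$. Thus $\mu\le\mu^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt}\textup{(b)}]
Let $\mathcal P$ be the space of functions $\phi$ such that $\phi_1=\phi$ and $\eta\phi\in W_0^{s,p}(\Cw)$ for all $\eta\in C_c^\infty(\Rz)$. It contains $\sum_{j\in\mathbb Z}\varphi_j$ for every $\varphi\in C_c^\infty(\Cw)$. Let $S:=A(0,1)$. For $\phi\in\mathcal P$ we have $\int_{e^jS}|\phi|^p=e^{jsp}\int_S|\phi|^p$. Hence $|\phi|^p(1+|y|)^{-N-sp}$ is integrable, and
\[
E(\phi):=\frac12\iint_{S\times\R^N}|\delta\phi|^p\,d\nu<\infty .
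\]
The value of $E(\phi)$ does not change if $S$ is replaced by $e^jS$.

Minimise $E$ on $\mathcal P$ under the constraint $\int_S|x|^{-sp}|\phi|^p=1$. Minimising sequences are bounded in each $W^{s,p}(A_\ell)$. By compactness and Fatou's lemma there is a minimiser $U$, and we may take $U\ge0$. Put $\mu_0:=E(U)$, and vary $U$ in the direction $\sum_j\varphi_j$. Since $U=U_j$, a change of variables gives
\[
\frac12\iint_{S\times\R^N}\Psi(\delta U)\sum_j\delta\varphi_j\,d\nu=\frac12\sum_j\iint_{e^jS\times\R^N}\Psi(\delta U)\,\delta\varphi\,d\nu=\E(U,\varphi),
\]
with absolute convergence. The constraint term unfolds in the same way. So $U$ is an entire solution with parameter $\mu_0$, and $\mu_0\le\mu^*$ by part (a).

The function $n_U$ is periodic, so $Q_{\mu_0}(U\zeta^{(m)})\to0$ by Lemma~\ref{lem:cut}(b). Hardy's inequality then forces $\mu_0=\mu^*$.

Now let $v$ be any entire solution with $\mu=\mu^*$. By \eqref{eq:basic} we may use \eqref{eq:gs} with $\phi=U\zeta^{(m)}$. Since $\zeta^{(m)}=1$ in $A_m$,
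\[
\iint_{A_m\times A_m}P(U,v)\,d\nu\le2Q_{\mu^*}(U\zeta^{(m)})\to0 .
\]
By Lemma~\ref{lem:picone}, $U/v$ is constant in $\Cw$. Taking $v=U_t$ gives $U_t=c(t)U$, with $c$ continuous and multiplicative and $c(1)=1$. Thus $c\equiv1$, and $U$ is homogeneous with exponent $\beta^*$.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $u$ and $v$ be homogeneous solutions with the same exponent, for the data $(\omega,\mu)$ and $(\omega',\mu')$ respectively. If $\omega\subset\omega'$ and $\mu\le\mu'$, then $u$ is a multiple of $v$ in $\R^N$, and $\mu=\mu'$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:local}(b) and homogeneity, there is a least $S>0$ with $u\le Sv$. If $u\not\equiv Sv$, then Corollary~\ref{cor:local}(d) and homogeneity give a smaller one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
Set $\beta^\pm(\mu^*):=\beta^*$. By Theorem~\ref{mt}, homogeneous solutions exist only for $\mu\le\mu^*$. Their exponents are exactly $\beta^\pm(\mu)$, and each is unique up to a factor.

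Let $\mu_j\to\mu$ in $(-\infty,\mu^*]$. By Lemma~\ref{lem:tail}(b), every limit point of $\beta^+(\mu_j)$ is the exponent of a homogeneous solution with parameter $\mu$. It is at least $\beta^*$, so it equals $\beta^+(\mu)$. Thus $\beta^+$ is continuous, and so is $\beta^-$. Both are injective by Lemma~\ref{lem:rigid}, hence strictly monotone.

Lemma~\ref{lem:rigid} with $\omega'=\Sp$, together with (K4), gives $\mu\ge C(\beta^\pm(\mu))$. Since $C$ is continuous on $\mathcal I$, the exponents $\beta^\pm(\mu)$ tend to the two ends of $\mathcal I$ as $\mu\to-\infty$. The inverses of $\beta^-$ and $\beta^+$ therefore combine into a function $\mu_\omega$ on $\mathcal I$ with properties (a) and (b).

If $\mu_\omega(\beta)=C(\beta)$, then $|x|^{-\beta}\in X(\Cw,\Rz)$ by Lemma~\ref{lem:rigid}. This implies $C_c^\infty(\Rz)\subset W_0^{s,p}(\Cw)$. So $\mu_\omega>C$ when the complement is nonpolar, and (c) follows from (K4).
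\end{proof}

\begin{remark}\label{rem:BQ}
Definition~\ref{def:sol} includes the viscosity solutions used in \cite{BQ}. Indeed, let $0\le u\in\Ls$ be continuous in $O$, zero in $O\setminus\Cw$, and a viscosity solution in $\Cw\cap O$. Then $u$ is a local weak solution there \cite[Section~2, (K1)]{BQ}. For $0\le\eta\in C_c^\infty(O)$, the function $(u-\epsilon)_+\eta$ has compact support in $\Cw$. The Caccioppoli inequality bounds it in $W^{s,p}(\R^N)$ uniformly in $\epsilon$, so $u\in X(\Cw,O)$.

Now let $\omega$ be a $C^2$ domain with $\overline\omega\ne\Sp$. By \cite[Theorems~1.1(b) and~1.3(b)]{BQ}, for each $\beta\in\mathcal I$ there is a homogeneous viscosity eigenfunction, continuous in $\Rz$. By Theorem~\ref{thm:curve}(a), it is the solution found here, and its eigenvalue is $\mu_\omega(\beta)$. The sign statements in \cite{BQ} then identify their exponents with $\beta^\pm(0)$. Hence, for $\mu=0$, the functions $\Phi^\pm$ are fundamental solutions in the sense of \cite{BQ}, for all $p>1$ and $0<s<1$.
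\end{remark}

\end{document}
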